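\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}

\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\si}{si}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\ME}{\mathcal{ME}}
\newcommand{\MJ}{\mathcal{MJ}}
\newcommand{\p}{\mathfrak{p}}

\title{Gluing Free Hyperplane Arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tsujie proved that an arrangement built from supersolvable arrangements by modular joins over round flats is divisionally free. We prove a gluing theorem that assumes neither supersolvability, roundness, nor modularity. Over any field, if $\A_1$, $\A_2$, and $\A_1\cap\A_2$ are free and $\chi(\A_1\cup\A_2)\chi(\A_1\cap\A_2)=\chi(\A_1)\chi(\A_2)$, then $\A_1\cup\A_2$ is free. It follows that a generalized parallel connection is free exactly when its two parts are, and that an arbitrary arrangement is free exactly when its round localizations are free and one identity of Poincar\'e polynomials holds. We also show that Tsujie's arrangements are hereditarily inductively free, even if joins over non-round flats are allowed. This answers a question of Tsujie. In contrast, a modular join of two inductively free arrangements need not be divisionally free.

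\medskip\noindent
\emph{MSC:} 52C35; 05B35; 13N15; 14C17
\end{abstract}

\section{Introduction}

Let $\K$ be a field and $S\coloneqq\K[x_1,\dots,x_\ell]$. By an \emph{arrangement} we mean a finite set $\A$ of linear hyperplanes $H=\ker\alpha_H$ in $\K^\ell$. It is \emph{free} if
\[
D(\A)\coloneqq\{\theta\in\Der_\K(S)\mid \theta(\alpha_H)\in\alpha_HS\text{ for all }H\in\A\}
\]
is a free $S$-module, and then the polynomial degrees of a homogeneous basis form the multiset $\exp(\A)$ of \emph{exponents}. We write $\chi(\A,t)$ and $\pi(\A,t)$ for the characteristic and Poincar\'e polynomials, and $M(\A)$ for the simple matroid on $\A$ represented by the forms $\alpha_H$. A \emph{flat of $\A$} is a flat of $M(\A)$, that is, a localization of $\A$. Subarrangements are regarded as arrangements in the same space $\K^\ell$. We follow \cite{OT} for arrangements and \cite{Oxley} for matroids.

The model for our results comes from graphs. The free graphic arrangements are those of chordal graphs (Stanley, see \cite[Theorem~3.3]{ER}), and by Dirac \cite{Dirac} these are the graphs obtained from complete graphs by gluing along cliques. Tsujie \cite{Tsujie} carried this construction over to matroids, using the modular joins of Ziegler \cite{Ziegler}.

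\begin{Definition}
Let $M$ be a simple matroid on $E$ with rank function $r$. A flat $Y$ is \emph{modular} if $r(Y)+r(F)=r(Y\cap F)+r(Y\vee F)$ for every flat $F$. Suppose that $E=E_1\cup E_2$ for proper flats $E_1$, $E_2$. We call $M$ a \emph{generalized parallel connection} of $M|E_1$ and $M|E_2$ if at least one $E_i$ is modular, and a \emph{modular join over $E_1\cap E_2$} if both are. A flat is \emph{round} if it is not the union of two smaller flats.
\end{Definition}

\begin{Definition}\label{def:MJ}
Let $\MJ$ be the smallest class of simple matroids such that:
\begin{enumerate}[(i)]\itemsep=0pt
\item it contains the empty matroid;
\item it contains $M$ whenever it contains $M|Z$ for some modular coatom $Z$ of $M$;
\item it contains every modular join of two of its members.
\end{enumerate}
Allowing in (iii) only joins over round flats gives Tsujie's class $\ME$ of \emph{modularly extended} matroids.
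\end{Definition}

\begin{Theorem}[{Tsujie \cite[Theorem~1.8]{Tsujie}}]\label{thm:Tsujie}
The members of $\ME$ have divisional flags. Hence $M(\A)\in\ME$ implies that $\A$ is divisionally free.
\end{Theorem}

Tsujie asked whether such an arrangement can fail to be inductively free \cite[Question~4.14]{Tsujie}. The closest later work is due to Liang and Wang \cite[Theorem~1.3(1) and its proof]{LW}, who found a necessary condition for freeness: if a free arrangement is the union of two flats $\A_1$ and $\A_2$, then $D(\A_1)+D(\A_2)=D(\A_1\cap\A_2)$. They used it to classify the free arrangements with regular matroids. For the topology of generalized parallel connections see Falk and Proudfoot \cite{FP}, and for their Orlik--Solomon algebras see Le, Lowen, and McCullough \cite{LLM}.

Our main theorem gives a sufficient condition. It applies to arbitrary free pieces, which need not even be flats of their union.

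\begin{Theorem}\label{thm:main}
Let $\A=\A_1\cup\A_2$ and $\A_0=\A_1\cap\A_2$, and suppose that $\A_0$, $\A_1$, and $\A_2$ are free. The following are equivalent.
\begin{enumerate}[$(1)$]\itemsep=0pt
\item $\chi(\A,t)\chi(\A_0,t)=\chi(\A_1,t)\chi(\A_2,t)$.
\item $D(\A_1)+D(\A_2)=D(\A_0)$.
\item $\A$ is free, and each of its flats of rank $2$ with at least three elements lies in $\A_1$ or in $\A_2$.
\end{enumerate}
When they hold, $\exp(\A)\sqcup\exp(\A_0)=\exp(\A_1)\sqcup\exp(\A_2)$.
\end{Theorem}

The essential implication is $(1)\Rightarrow(2)$, which we obtain from the Thom--Porteous formula. The implication $(3)\Rightarrow(2)$ is a small extension of the result of Liang and Wang.

\begin{Corollary}\label{cor:flats}
Let $\A$ be the union of two flats $\A_1$ and $\A_2$.
\begin{enumerate}[$(1)$]\itemsep=0pt
\item $\A$ is free if and only if $\A_1$ and $\A_2$ are free and $\chi(\A,t)\chi(\A_1\cap\A_2,t)=\chi(\A_1,t)\chi(\A_2,t)$.
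\item If $\A_1$ or $\A_2$ is modular, then $\A$ is free if and only if $\A_1$ and $\A_2$ are free.
\end{enumerate}
\end{Corollary}

Part (1) applies to every non-round arrangement. It leads to a counterpart of the theorems of Stanley and Dirac for all arrangements, with round flats in the role of cliques. Let $\mathcal R$ be the set of round flats of $\A$, including $\varnothing$. There are unique integers $m(R)$, depending only on $M(\A)$, such that
\[
\sum_{R'\in\mathcal R,\ R'\supseteq R}m(R')=1\qquad\text{for every }R\in\mathcal R.
\]

\begin{Theorem}\label{thm:round}
An arrangement $\A$ is free if and only if all its round flats are free and
\begin{equation}\label{eq:round}
\pi(\A,t)=\prod_{R\in\mathcal R}\pi(R,t)^{m(R)}.
\end{equation}
\end{Theorem}

For matroids built as in Definition~\ref{def:MJ}, we weaken the hypothesis of Theorem~\ref{thm:Tsujie} and strengthen its conclusion (see Definition~\ref{def:IF} for inductively free matroids).

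\begin{Theorem}\label{thm:IF}
If $M\in\MJ$, then the simplification $\si(M/F)$ is inductively free for every flat $F$. In particular, if $M(\A)\in\MJ$, then $\A$ and all its restrictions are inductively free.
\end{Theorem}

Thus the answer to Tsujie's question is negative. The inclusion $\ME\subseteq\MJ$ is strict (Example~\ref{ex:MJ}). Theorem~\ref{thm:IF} does not come from a closure property of inductive freeness: Example~\ref{ex:F7} is a modular join of two inductively free arrangements that is not even divisionally free. That example also shows that Corollary~\ref{cor:flats} goes beyond Abe's division theorem \cite{Abe}, on which Theorem~\ref{thm:Tsujie} rests. Finally, the gluing need not be modular on either side.

\begin{Example}\label{ex:intro}
The $19$ linear forms
\[
u,\quad v,\quad w,\quad u\pm v\pm w,\qquad y\pm w,\quad y\pm u\pm v,\qquad z\pm v,\quad z\pm u\pm w
\]
define a non-round arrangement in $\mathbb R^5$ that is not a generalized parallel connection. Theorem~\ref{thm:main} shows that it is free with exponents $(1,4,4,5,5)$. See Example~\ref{ex:twist} for details.
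\end{Example}

Section~\ref{sec:pre} collects what we need on derivations, Poincar\'e polynomials, degeneracy loci, and modular flats. Section~\ref{sec:proof} proves the results above. Section~\ref{sec:app} contains consequences for Terao's conjecture and for gain graphs, followed by the three examples.

\section{Preliminaries}\label{sec:pre}

\subsection{Free arrangements}

The following facts hold over every field. Flats of free arrangements are free \cite[Theorem~4.37]{OT}. If $\A$ is free, then Terao's factorization theorem \cite[Theorem~4.137]{OT} gives
\[
\pi(\A,t)=\prod_{d\in\exp(\A)}(1+dt).
\]
If the forms defining $\B$ lie in $S'=\K[x_1,\dots,x_c]$ and $\B'$ is the arrangement that they define in $\K^c$, then
\begin{equation}\label{eq:ess}
D(\B)=\bigl(S\otimes_{S'}D(\B')\bigr)\oplus\bigoplus_{j>c}S\partial_j,
\end{equation}
and $\B$ is free if and only if $\B'$ is. For a prime ideal $\p$ of $S$, the set $F(\p)\coloneqq\{H\in\A\mid\alpha_H\in\p\}$ is a flat of $\A$ whose rank is at most the height of $\p$. The remaining forms are units in $S_\p$, so
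\begin{equation}\label{eq:loc}
D(\B)_\p=D(\B\cap F(\p))_\p\qquad\text{for every }\B\subseteq\A.
\end{equation}

\subsection{Poincar\'e polynomials}

Let $M$ be a loopless matroid on $E$, with lattice of flats $L(M)$ and M\"obius function $\mu$. By definition and by Whitney's formula,
\[
\pi(M,t)=\sum_{F\in L(M)}\mu(F)(-t)^{r(F)}=\sum_{T\subseteq E}(-1)^{|T|}(-t)^{r(T)}.
\]
This polynomial has degree $r(M)$ and is divisible by $1+t$ if $E\neq\varnothing$. We have $\chi(M,t)=t^{r(M)}\pi(M,-1/t)$, $\pi(\A,t)=\pi(M(\A),t)$, and $\chi(\A,t)=t^\ell\pi(\A,-1/t)$. Hence $\chi$ may be replaced by $\pi$ in Theorem~\ref{thm:main}(1). We often omit the variable $t$.

\begin{Lemma}\label{lem:rho}
Let $\B\subseteq\A$. Define power series $\rho_\B(F)\in1+t\mathbb Z[[t]]$, indexed by the flats of $\A$, recursively by
\[
\pi(\B\cap F)=\prod_{G\subseteq F}\rho_\B(G),
\]
where $G$ runs over flats of $\A$. Then $\rho_\B(F)\equiv1\pmod{t^{r(F)}}$.
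\end{Lemma}

\begin{proof}
Put $w(T)\coloneqq(-1)^{|T|}(-t)^{r(T)}$. In $\mathbb Q[[t]]$ we have
\[
\log\pi(\B\cap F)=\sum_{k\geq1}\frac{(-1)^{k-1}}{k}\sum_{(T_1,\dots,T_k)}w(T_1)\cdots w(T_k),
\]
where the $T_j$ are nonempty subsets of $\B\cap F$. Group the terms by the closure $G$ of $T_1\cup\dots\cup T_k$ in $M(\A)$. All $T_j$ lie in $F$ if and only if $G\subseteq F$. Therefore $\log\pi(\B\cap F)=\sum_{G\subseteq F}\lambda(G)$ with $\lambda(G)$ independent of $F$, and so $\lambda(G)=\log\rho_\B(G)$. Since $\sum_jr(T_j)\geq r(G)$, the series $\lambda(G)$ is divisible by $t^{r(G)}$.
\end{proof}

\subsection{Degeneracy loci}

We use the following case of the Thom--Porteous formula.

\begin{Theorem}[{\cite[Theorem~14.4(a),(b)]{Fulton}}]\label{thm:Porteous}
Let $n,c\geq1$, and let $\sigma\colon\mathcal E\to\mathcal F$ be a map of vector bundles of ranks $n$ and $n+c-1$ on a variety $X$. If the locus where $\sigma$ has rank less than $n$ has codimension $c$, then the Chern class $c_c(\mathcal F-\mathcal E)\cap[X]$ is represented by a positive cycle whose support is this locus.
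\end{Theorem}

\begin{Lemma}\label{lem:positive}
Let $S=\K[x_1,\dots,x_c]$ with $c\geq1$, and let
$\varphi\colon\bigoplus_{i=1}^{n+c-1}S(-a_i)\to\bigoplus_{j=1}^{n}S(-b_j)$
be a graded map whose cokernel is nonzero and of finite length. Then the coefficient of $t^c$ in $\prod_i(1+a_it)\big/\prod_j(1+b_jt)$ is positive.
\end{Lemma}

\begin{proof}
On $\mathbb P^c=\operatorname{Proj}S[x_0]$, the transpose of $\varphi$ defines a map $\sigma\colon\bigoplus_j\mathcal O(b_j)\to\bigoplus_i\mathcal O(a_i)$. The maximal minors of $\varphi$ cut out the support of its cokernel, which is the origin. Thus $\sigma$ has rank less than $n$ exactly at the point $[1:0:\dots:0]$. By Theorem~\ref{thm:Porteous}, the $c$-th Chern class of the difference of the two bundles has positive degree. This degree is the stated coefficient.
\end{proof}

\subsection{Modularity}

Elements of a simple matroid are called \emph{atoms}, and flats of corank $1$ are called \emph{coatoms}. The next two propositions are due to Stanley and Brylawski; see also \cite[Section~2.1]{LLM}.

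\begin{Proposition}[{\cite[Lemma~2]{Stanley}, \cite[3.3, 3.6, 3.8, 3.9, 3.16]{Bry}}]\label{prop:mod}
Let $Y$ be a modular flat and $F$ a flat of a loopless matroid $M$ on $E$.
\begin{enumerate}[$(1)$]\itemsep=0pt
\item $Y\cap F$ is modular in $M|F$. If $F$ is modular, then $Y\cap F$ is modular in $M$.
\item $Y\vee F$ is modular in the interval $[F,E]\simeq L(M/F)$, and $[F,Y\vee F]\simeq[Y\cap F,Y]$.
\item $Y$ is modular in $M|T$ whenever $Y\subseteq T\subseteq E$.
\item If $M$ is connected and $Y\neq\varnothing$, then $M|Y$ is connected.
\end{enumerate}
\end{Proposition}

For the rest of this subsection, let $M$ be a simple matroid whose ground set $E$ is the union of flats $E_1$ and $E_2$. Put $X\coloneqq E_1\cap E_2$ and $M_i\coloneqq M|E_i$. The equality
\begin{equation}\label{eq:pair}
r(E_1)+r(E_2)=r(E)+r(X)
\end{equation}
says that $M/X$ is the direct sum of its restrictions to $E_1\setminus X$ and $E_2\setminus X$. It holds if some $E_i$ is modular.

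\begin{Proposition}[{Brylawski \cite[Proposition~3.19]{Bry}}]\label{prop:descent}
Assume \eqref{eq:pair}. Then $E_1$ is modular in $M$ if and only if $X$ is modular in $M_2$.
\end{Proposition}

\begin{Proposition}[{Brylawski \cite[Theorem~7.8]{Bry}}]\label{prop:product}
If $E_2$ is modular, then $\pi(M)\pi(M|X)=\pi(M_1)\pi(M_2)$.
\end{Proposition}

\begin{proof}
By Stanley's factorization \cite[Theorem~2]{Stanley}, $\pi(M)/\pi(M_2)$ is the sum of $\mu(G)(-t)^{r(G)}$ over the flats $G$ disjoint from $E_2$. These are the flats of $M_1$ disjoint from $X$. Since $X$ is modular in $M_1$, the same sum equals $\pi(M_1)/\pi(M|X)$.
\end{proof}

\subsection{Divisional atoms and inductive freeness}

Following \cite{Tsujie}, we call an atom $e$ of $M$ \emph{divisional} if $\chi(M/e)$ divides $\chi(M)$.

\begin{Definition}\label{def:IF}
The empty matroid is \emph{inductively free}. A nonempty simple matroid $M$ is \emph{inductively free} if it has a divisional atom $e$ such that $M\setminus e$ and $\si(M/e)$ are inductively free.
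\end{Definition}

By the deletion--restriction formula and the factorization theorem, $M(\A)$ is inductively free if and only if $\A$ is inductively free in the usual sense \cite[Definition~4.53]{OT}. Dropping the condition on $M\setminus e$ gives the matroids with a \emph{divisional flag} \cite[Proposition~2.15]{Tsujie}, whose arrangements are called \emph{divisionally free}.

\begin{Lemma}[{Tsujie \cite[Lemma~2.16, Proposition~2.19, Lemma~2.20]{Tsujie}}]\label{lem:div}
Let $M$ be a simple matroid.
\begin{enumerate}[$(1)$]\itemsep=0pt
\item Every atom outside a modular coatom of $M$ is divisional.
\item Let $M$ be a modular join of $M_1$ and $M_2$ over $X$, and let $e\notin X$ be an atom of $M_1$. Then $\chi(M/e)=\chi(M_1/e)\chi(M_2)/\chi(M|X)$. If $e$ is divisional in $M_1$, then it is divisional in $M$.
\end{enumerate}
\end{Lemma}

\section{Proof of main theorems}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:main}}

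Let $\A,\A_0,\A_1,\A_2$ be as in Theorem~\ref{thm:main}. For a flat $F$ of $\A$, the set $F_i\coloneqq F\cap\A_i$ is a flat of $\A_i$ and hence is free. Define
\[
C_F\coloneqq\frac{D(F_0)}{D(F_1)+D(F_2)},\qquad q_F\coloneqq\frac{\pi(F)\pi(F_0)}{\pi(F_1)\pi(F_2)}\in1+t\mathbb Z[[t]].
\]
Conditions (1) and (2) of the theorem read $q_\A=1$ and $C_\A=0$. As in \cite{LW}, the diagonal and difference maps give an exact sequence of graded modules
\begin{equation}\label{eq:MV}
0\to D(F)\to D(F_1)\oplus D(F_2)\to D(F_0)\to C_F\to0.
\end{equation}
If $F\subseteq\A_1$, then $F_2=F_0$ and $C_F=0$. The same holds if $F\subseteq\A_2$.

We show that all minimal flats with $C_F\neq0$ contribute to $q_\A$ with the same sign. Detecting freeness by a numerical defect of fixed sign is also the principle behind Yoshinaga's criterion \cite{Yoshinaga} and the division theorem \cite{Abe}.

\begin{Lemma}\label{lem:split}
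If $C_F=0$, then $F$ is free, $\exp(F)\sqcup\exp(F_0)=\exp(F_1)\sqcup\exp(F_2)$, and $q_F=1$. Moreover, $C_G=0$ for every flat $G\subseteq F$.
\end{Lemma}

\begin{proof}
Since $D(F_0)$ is free, \eqref{eq:MV} splits as a sequence of graded modules. Hence $D(F)$ is graded projective, so it is free with the stated exponents. The factorization theorem gives $q_F=1$.

Let $\p$ be the prime ideal generated by the forms of $G$, and choose coordinates such that $\p=(x_1,\dots,x_c)$. By \eqref{eq:ess}, $C_G=S\otimes_{S'}C'$ for a finitely generated graded module $C'$ over $S'=\K[x_1,\dots,x_c]$. If $C'\neq0$, then $C'$ surjects onto $S'/(x_1,\dots,x_c)$, so $C_G$ surjects onto $S/\p$. This is impossible, because $(C_G)_\p=(C_F)_\p=0$ by \eqref{eq:loc}.
\end{proof}

Put $\delta\coloneqq\rho_\A\rho_{\A_0}/(\rho_{\A_1}\rho_{\A_2})$. Lemma~\ref{lem:rho} gives
\begin{equation}\label{eq:delta}
q_F=\prod_{G\subseteq F}\delta(G),\qquad\delta(G)\equiv1\pmod{t^{r(G)}}.
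\end{equation}
In particular, if $q_G=1$ for all flats $G\subsetneq F$, then $\delta(G)=1$ for these flats and $\delta(F)=q_F$.

\begin{Lemma}\label{lem:key}
Let $F$ be a flat of rank $c$ such that $C_F\neq0$ and $C_G=0$ for all flats $G\subsetneq F$. Then
\[
q_F\equiv1-Nt^c\pmod{t^{c+1}}
\]
for some integer $N>0$.
\end{Lemma}

\begin{proof}
The flat $F$ lies in neither $\A_1$ nor $\A_2$. Hence $F_1\neq\varnothing$ and $c\geq2$. By \eqref{eq:ess} we may assume that $\A=F$ and $\ell=c$. Let $\mathfrak m=(x_1,\dots,x_c)$. For every prime $\p\neq\mathfrak m$ the flat $F(\p)$ is proper, so $(C_F)_\p=(C_{F(\p)})_\p=0$. Thus $C_F$ has finite length.

Let $\theta_E=\sum_ix_i\partial_i$ be the Euler derivation, and take $H\in F_1$. Every element of $D(F_1)$ of degree $0$ kills $\alpha_H$, whereas $\theta_E(\alpha_H)=\alpha_H$. Hence $\theta_E\notin\mathfrak mD(F_1)$, and $(\theta_E,\theta_E)$ belongs to a homogeneous basis of $D(F_1)\oplus D(F_2)$. Therefore
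\[
P\coloneqq\bigl(D(F_1)\oplus D(F_2)\bigr)\big/S\cdot(\theta_E,\theta_E)
\]
is graded free of rank $2c-1$, and the degrees $a_i$ of its generators satisfy $\prod_i(1+a_it)=\pi(F_1)\pi(F_2)/(1+t)$. The difference map induces a map $P\to D(F_0)$ with cokernel $C_F$, and $D(F_0)$ is free of rank $c$. By Lemma~\ref{lem:positive} with $n=c$, the coefficient $N$ of $t^c$ in
\[
g\coloneqq\frac{\pi(F_1)\pi(F_2)}{(1+t)\pi(F_0)}
\]
is positive.

By Lemma~\ref{lem:split} and \eqref{eq:delta}, $q_F=\delta(F)\equiv1+ut^c\pmod{t^{c+1}}$ for some integer $u$. The coefficient of $t^c$ in $q_Fg$ is then $u+N$. But $q_Fg=\pi(F)/(1+t)$ is a polynomial of degree $c-1$. Hence $u=-N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
$(1)\Rightarrow(2)$. Suppose that $C_\A\neq0$, and let $c$ be the least rank of a flat $F$ with $C_F\neq0$. By Lemma~\ref{lem:split} and \eqref{eq:delta}, we have $\delta(G)=1$ if $r(G)<c$, $\delta(G)=q_G$ if $r(G)=c$, and $\delta(G)\equiv1\pmod{t^{c+1}}$ if $r(G)>c$. Hence
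\[
q_\A\equiv\prod_{r(F)=c}q_F\pmod{t^{c+1}}.
\]
The factors with $C_F=0$ equal $1$. There is at least one other factor, and Lemma~\ref{lem:key} applies to each of them. So the coefficient of $t^c$ in $q_\A$ is negative, and $q_\A\neq1$.

$(2)\Rightarrow(1),(3)$. Lemma~\ref{lem:split} gives (1), the freeness of $\A$, and the formula for the exponents. Let $F$ be a flat of rank $2$ with $n\geq3$ elements. Then $n-1\in\exp(F)$, so the same lemma gives $n-1\in\exp(F_i)$ for some $i\in\{1,2\}$. The exponents of $F_i$ are at most $\max\{1,|F_i|-1\}$. Hence $F_i=F$.

$(3)\Rightarrow(2)$. By \eqref{eq:MV}, $C_\A$ has projective dimension at most $2$. Suppose that $C_\A\neq0$, and let $\p$ be a minimal prime of its support. Then $(C_\A)_\p$ has depth $0$, so $\p$ has height at most $2$ by the Auslander--Buchsbaum formula. Thus $F\coloneqq F(\p)$ has rank at most $2$, and $C_F\neq0$ by \eqref{eq:loc}. In particular $F$ lies in neither $\A_1$ nor $\A_2$. By (3), we can choose coordinates such that $F_1=\{\ker x_1\}$ and $F_2=\{\ker x_2\}$. Then $\partial_1\in D(F_2)$ and $\partial_j\in D(F_1)$ for $j\geq2$. This gives $C_F=0$, a contradiction.
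\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:flats}]
If $\A$ is free, then so are its flats $\A_1$ and $\A_2$. If $\A_1$ is free, then so is its flat $\A_1\cap\A_2$. A flat of rank $2$ with at least three elements has two of them in one of the flats $\A_i$, and therefore lies in that flat. So (1) follows from the equivalence $(1)\Leftrightarrow(3)$ of Theorem~\ref{thm:main}. Part (2) follows from (1) and Proposition~\ref{prop:product}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:round}}

Now let $\A$ be any arrangement, and write $\rho\coloneqq\rho_\A$.

\begin{Lemma}\label{lem:nonround}
Let $F$ be a non-round flat of rank $c$ all of whose proper subflats are free. If $F$ is free, then $\rho(F)=1$. Otherwise $\rho(F)\equiv1-Nt^c\pmod{t^{c+1}}$ with $N>0$.
\end{Lemma}

\begin{proof}
We use induction on $c$. Write $F=F_1\cup F_2$ with flats $F_i\subsetneq F$. The flats $F_1$, $F_2$, and $F_0\coloneqq F_1\cap F_2$ are free, so the previous subsection applies to this decomposition of $F$. By the definition of $\rho$, the series $q_F$ is the product of $\rho(G)$ over the flats $G\subseteq F$ contained in neither $F_1$ nor $F_2$. Each such $G$ is non-round, since $G=(G\cap F_1)\cup(G\cap F_2)$. If $G\neq F$, then $G$ is free and $\rho(G)=1$ by induction. Hence $\rho(F)=q_F$.

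If $F$ is free, then $q_F=1$ by Corollary~\ref{cor:flats}. Otherwise $C_F\neq0$ by Lemma~\ref{lem:split}. Every flat $G\subsetneq F$ is free and is the union of its flats $G\cap F_1$ and $G\cap F_2$, so $C_G=0$ by Corollary~\ref{cor:flats} and Theorem~\ref{thm:main}. Now apply Lemma~\ref{lem:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
Since flats of free arrangements are free, we may assume that all round flats of $\A$ are free. By Lemma~\ref{lem:nonround}, $\rho(F)=1$ for every free non-round flat $F$. Hence for $R\in\mathcal R$ the polynomial $\pi(R)$ is the product of $\rho(R')$ over the round flats $R'\subseteq R$. The definition of $m$ then gives $\prod_{R\in\mathcal R}\pi(R)^{m(R)}=\prod_{R\in\mathcal R}\rho(R)$, and so
\[
\frac{\pi(\A)}{\prod_{R\in\mathcal R}\pi(R)^{m(R)}}=\prod_{F\text{ not round}}\rho(F)=\prod_{F\text{ not free}}\rho(F).
\]
If $\A$ is free, the last product is empty and \eqref{eq:round} holds. Otherwise let $c$ be the least rank of a non-free flat. The factors of rank greater than $c$ are congruent to $1$ modulo $t^{c+1}$ by Lemma~\ref{lem:rho}, and Lemma~\ref{lem:nonround} applies to those of rank $c$. The coefficient of $t^c$ in the product is therefore negative, and \eqref{eq:round} fails.
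\end{proof}

\subsection{Proof of Theorem \ref{thm:IF}}

Rules (ii) and (iii) of Definition~\ref{def:MJ} remain valid, trivially, when one of the flats involved is the whole ground set. We use this without further comment.

\begin{Lemma}\label{lem:closed}
If $M\in\MJ$ and $F$ is a flat, then $M|F\in\MJ$ and $\si(M/F)\in\MJ$.
\end{Lemma}

\begin{proof}
We use induction on the size of the ground set $E$. For the contraction it suffices to treat a single atom $e$. Let $Y\neq E$ be a modular flat with $M|Y\in\MJ$. By Proposition~\ref{prop:mod}(1) and induction, $Y\cap F$ is a modular flat of $M|F$ whose matroid lies in $\MJ$. By Proposition~\ref{prop:mod}(2), $Y\vee e$ defines a modular flat of $\si(M/e)$. Its matroid is $\si((M|Y)/e)$ if $e\in Y$ and is isomorphic to $M|Y$ otherwise, so it also lies in $\MJ$.

If $M$ arises from a modular coatom $Z$ by rule (ii), take $Y=Z$. Then $Z\cap F$ and $Z\vee e$ have corank at most $1$ in $M|F$ and $\si(M/e)$, respectively. If $M$ arises from $E=E_1\cup E_2$ by rule (iii), take $Y=E_1$ and $Y=E_2$. Then the flats $E_i\cap F$ cover $F$, and the flats $E_i\vee e$ cover the atoms of $\si(M/e)$. In each case the same rule gives the assertion.
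\end{proof}

The next lemma extends a splitting of a modular flat to the whole matroid. For a coatom, compare \cite[Lemma~3.3]{Tsujie}.

\begin{Lemma}\label{lem:extend}
Let $Y$, $Y_1$, $Y_2$ be modular flats of a simple matroid $M$ on $E$ with $Y=Y_1\cup Y_2$. Then there are modular flats $F_1$, $F_2$ such that
\[
E=F_1\cup F_2,\qquad F_1\cap F_2=Y_1\cap Y_2,\qquad F_i\cap Y=Y_i\quad(i=1,2).
\]
\end{Lemma}

\begin{proof}
Put $Y_0\coloneqq Y_1\cap Y_2$ and $N\coloneqq M/Y_0$. The flat $Y\setminus Y_0$ of $N$ is modular, and it is the direct sum of $Y_1\setminus Y_0$ and $Y_2\setminus Y_0$. Let $K$ be a connected component of $N$. By Proposition~\ref{prop:mod}(1) and (4), $K\cap Y$ is empty or connected in $N$. So $K$ meets at most one of $Y_1\setminus Y_0$ and $Y_2\setminus Y_0$.

Let $F_1$ be the union of $Y_0$ and the components meeting $Y_1\setminus Y_0$, and let $F_2$ be the union of $Y_0$ and the other components. These are flats of $M$ satisfying the three equalities and \eqref{eq:pair}. The flat $Y_0$ is modular in $M$, hence in $M|F_1$ and $M|F_2$. By Proposition~\ref{prop:descent}, $F_1$ and $F_2$ are modular.
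\end{proof}

To make the induction work, we delete atoms while avoiding a prescribed modular flat.

\begin{Theorem}\label{thm:delete}
Let $M\in\MJ$ have ground set $E$, and let $Y\neq E$ be a modular flat. Then $M$ has a divisional atom $e\notin Y$ such that $M\setminus e\in\MJ$.
\end{Theorem}

\begin{proof}
We use induction on $|E|$. First we show that it is enough to find proper modular flats $F_1$, $F_2$, $Y'$ of $M$ with
\begin{equation}\label{eq:reduce}
E=F_1\cup F_2,\qquad F_1\cap(F_2\cup Y)\subseteq Y'\subsetneq F_1.
\end{equation}
By Lemma~\ref{lem:closed}, both $M|F_i$ lie in $\MJ$. By induction, $M|F_1$ has a divisional atom $e\notin Y'$ with $M|(F_1\setminus e)\in\MJ$. Then $e\notin F_2\cup Y$, and $e$ is divisional in $M$ by Lemma~\ref{lem:div}(2). Put $X\coloneqq F_1\cap F_2$. Deleting $e$ preserves the direct sum decomposition of $M/X$, so the flats $F_1\setminus e$ and $F_2$ of $M\setminus e$ satisfy \eqref{eq:pair}. Their intersection $X$ is modular in each of them by Proposition~\ref{prop:mod}(1) and (3). By Proposition~\ref{prop:descent}, both are modular in $M\setminus e$. Hence $M\setminus e\in\MJ$.

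Suppose that $M$ arises by rule (ii) from a modular coatom $Z$. If there is an atom $e\notin Z\cup Y$, then $e$ is divisional by Lemma~\ref{lem:div}(1). Moreover, $Z$ is a modular flat of corank at most $1$ in $M\setminus e$, so $M\setminus e\in\MJ$. If there is no such atom, then $E=Z\cup Y$ and \eqref{eq:reduce} holds for $(F_1,F_2,Y')=(Z,Y,Z\cap Y)$.

Suppose that $M$ is a modular join with $E=E_1\cup E_2$. If $Y$ lies in some $E_i$, say in $E_2$, then \eqref{eq:reduce} holds for $(E_1,E_2,E_1\cap E_2)$. Otherwise apply Lemma~\ref{lem:extend} to the modular flats $Y_i\coloneqq Y\cap E_i$. The resulting flats $F_1$ and $F_2$ are proper, since $F_i\cap Y=Y_i\neq Y$, and they satisfy $F_1\cap F_2\subseteq Y$. As $Y\neq E$, we may assume that $F_1\not\subseteq Y$. Then \eqref{eq:reduce} holds with $Y'=F_1\cap Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:IF}]
By Lemma~\ref{lem:closed}, it suffices to show that every nonempty $M\in\MJ$ is inductively free. Theorem~\ref{thm:delete} with $Y=\varnothing$ gives a divisional atom $e$ with $M\setminus e\in\MJ$, and $\si(M/e)\in\MJ$ by Lemma~\ref{lem:closed}. Both are inductively free by induction on the number of atoms, and hence so is $M$.
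\end{proof}

\section{Applications}\label{sec:app}

\subsection{Terao's conjecture}

Terao's conjecture predicts that, over a fixed field, the matroid of an arrangement determines whether it is free. Tsujie \cite{Tsujie121} has recently given a counterexample over $\mathbb F_{121}$. Over every field, any failure must already occur for a round matroid.

\begin{Theorem}
Let $\A$ and $\B$ be arrangements, possibly over different fields, with $M(\A)\simeq M(\B)$. If $\A$ is free and $\B$ is not, then some round flat of $\B$ is not free, while the corresponding flat of $\A$ is free. In particular, Terao's conjecture holds over a field $\K$ if and only if it holds for round arrangements over $\K$.
\end{Theorem}

\begin{proof}
The identity \eqref{eq:round} holds for $\A$ and depends only on the matroid, so it holds for $\B$. By Theorem~\ref{thm:round}, $\B$ has a round flat that is not free. All flats of $\A$ are free.
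\end{proof}

\subsection{Arrangements associated with gain graphs}

The arrangements shown to be divisionally free in \cite[Section~4]{Tsujie} by means of Theorem~\ref{thm:Tsujie} are hereditarily inductively free, by Theorem~\ref{thm:IF}. The gluing operations used there can also be applied to arbitrary free pieces. We state this for frame matroids.

Let $G$ be a finite subgroup of $\K^\times$. A gain graph $\Gamma$ over $G$ with vertex set $V$ defines an arrangement $\A_\times(\Gamma)$, with a form $x_i-gx_j$ for each edge from $i$ to $j$ of gain $g$ and a form $x_i$ for each loop at $i$.

\begin{Theorem}
Let $V=V_1\cup V_2$, where every edge of $\Gamma$ has both ends in $V_1$ or both ends in $V_2$. Suppose that the induced subgraph $\Gamma[V_1\cap V_2]$ has all possible edges and loops. Then $\A_\times(\Gamma)$ is free if and only if $\A_\times(\Gamma[V_1])$ and $\A_\times(\Gamma[V_2])$ are free.
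\end{Theorem}

\begin{proof}
The two subarrangements are flats covering $\A_\times(\Gamma)$. The forms in their intersection span $\langle x_i\mid i\in V_1\cap V_2\rangle$, so \eqref{eq:pair} holds. An induced subgraph with all possible edges and loops gives a modular flat \cite[Proposition~4.7]{Tsujie}. Now use Proposition~\ref{prop:descent} and Corollary~\ref{cor:flats}(2).
\end{proof}

\subsection{Examples}

We identify hyperplanes with their defining forms. Note that a modular coatom meets every flat of rank $2$.

\begin{Example}[a non-modular gluing]\label{ex:twist}
Let $\A$ be the arrangement of Example~\ref{ex:intro}. Let $\A_1$ consist of the forms not involving $z$, and $\A_2$ of those not involving $y$. These two coatoms are exchanged by $v\leftrightarrow w$, $y\leftrightarrow z$, and $\A_0=\{u,v,w,u\pm v\pm w\}$.

In the coordinates $(X_1,X_2,X_3,X_4)=(u+v,u-v,w,y)$, the flat $\A_1$ consists of the forms $X_i\pm X_j$ of type $D_4$ together with $X_3$. It is free with exponents $(0,1,3,4,5)$ by \cite[Proposition~6.85]{OT}. Let $\theta_1\coloneqq\sum_iX_i^3\,\partial/\partial X_i\in D(\A_1)$, and let $\theta_2\in D(\A_2)$ be its image under the symmetry. The values of $\theta_E,\theta_1,\theta_2$ on $u,v,w$ form the matrix
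\[
\begin{pmatrix}
u&v&w\\
u^3+3uv^2&v^3+3u^2v&w^3\\
u^3+3uw^2&v^3&w^3+3u^2w
\end{pmatrix}.
\]
The coefficient of $u^5vw$ in its determinant is $3$. So $\theta_E,\theta_1,\theta_2,\partial_y,\partial_z$ are independent over $S$, and their degrees sum to $7=|\A_0|$. By Saito's criterion they form a basis of $D(\A_0)$. Each lies in $D(\A_1)$ or in $D(\A_2)$. By Theorem~\ref{thm:main}, $\A$ is free with exponents $(1,4,4,5,5)$.

The coatoms $\A_i$ are round, because they are spanned by round subarrangements of type $D_4$ \cite[Propositions~4.4 and~4.5]{Tsujie}. Hence $\A_1\cup\A_2$ is the only expression of $\A$ as a union of two proper flats. The flat $\{y+u+v,\,y-u-v\}$ has rank $2$ and misses $\A_2$. So $\A_2$ is not modular, and by symmetry neither is $\A_1$.
\end{Example}

\begin{Example}[a modular join that is not divisionally free]\label{ex:F7}
Let $\B$ be the arrangement in $\mathbb F_7^3$ given by the $13$ forms
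\[
x_i,\qquad x_i\pm x_j\ (i<j),\qquad s_i\coloneqq x_1+x_2+x_3-2x_i,\qquad h\coloneqq x_1+2x_2+4x_3.
\]
It is invariant under cyclic permutation of the variables, which multiplies $h$ by a scalar. Up to this symmetry, its restrictions are as follows.
\[
\begin{array}{c|l|c}
H&\text{forms of }\B^H\text{, up to scalars}&|\B^H|\\\hline
x_3&x_1,\ x_2,\ x_1\pm x_2,\ x_1+2x_2&5\\
x_1-x_2&x_1,\ x_3,\ x_3\pm x_1,\ x_3-2x_1&5\\
x_1+x_2&x_1,\ x_3,\ x_3\pm x_1,\ x_3\pm2x_1&6\\
s_3&x_1,\ x_2,\ x_1\pm x_2,\ 2x_1+x_2,\ x_1+2x_2&6\\
h&x_2,\ x_3,\ x_2\pm x_3,\ x_2\pm2x_3,\ x_2+4x_3&7
\end{array}
\]
The first nine forms give the supersolvable arrangement of type $B_3$, with exponents $(1,3,5)$. They already induce all six forms on each $\ker s_i$. Adding $s_1,s_2,s_3,h$ in this order gives the exponents $(1,4,5)$, $(1,5,5)$, $(1,5,6)$, $(1,6,6)$ by the addition theorem \cite[Theorem~4.51]{OT}. Thus $\B$ is inductively free, and the table shows that $h$ is its only divisional atom.

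Take two copies of $\B$, in variables $x$ and $x'$, and restrict them to the subspace $\{h(x)=h(x')\}\simeq\mathbb F_7^5$. This gives an arrangement $\A$ of $25$ hyperplanes. By Proposition~\ref{prop:descent}, $M\coloneqq M(\A)$ is a modular join of the two copies over the round flat $\{h\}$. By Corollary~\ref{cor:flats}, $\A$ is free, and $\chi(M)=(t-1)(t-6)^4$. For an atom $e\neq h$, Lemma~\ref{lem:div}(2) gives $\chi(M/e)=(t-1)(t-k)(t-6)^2$ with $k\in\{4,5\}$. The matroid $M/h$ is a direct sum, with $\chi(M/h)=(t-1)^2(t-6)^2$. So $M$ has no divisional atom, and $\A$ is not divisionally free.
\end{Example}

\begin{Example}[$\ME\neq\MJ$]\label{ex:MJ}
We work over $\mathbb R$ with variables $x_1,\dots,x_7,w$. Let $N$ be the arrangement of type $B_5$ in $x_1,\dots,x_5$ with $x_3+x_4$ and $x_3+x_5$ removed. Let $N'$ be its copy with $x_6,x_7$ in place of $x_4,x_5$. Put
\[
K\coloneqq N\cap N',\qquad W\coloneqq\{x_1,x_2,x_1\pm x_2\},\qquad Z\coloneqq W\cup\{w,\,w\pm x_1,\,w+2x_1,\,w+x_2\},
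\]
and $\A\coloneqq N\cup N'\cup Z$.

Order the variables of $N\cup Z$ as $x_1,w,x_2,x_4,x_5,x_3$. If two forms of $N\cup Z$ have the same last variable, then eliminating it gives a multiple of another form of $N\cup Z$. So each initial segment of the variables defines a modular coatom of the flat defined by the next one \cite[Corollary~3.4]{Bry}, and $M(N\cup Z)\in\MJ$. The same holds for $N'\cup Z$. The flat $K$ has type $B_3$ and is modular in $N$ and $N'$ by \cite[Proposition~4.7]{Tsujie}. By Proposition~\ref{prop:descent}, $N'\cup Z$ and $N\cup Z$ are modular in $\A$. Hence $M(\A)\in\MJ$.

To prove $M(\A)\notin\ME$, note that the coatom $W$ of $Z$ misses the flat $\{w+2x_1,w+x_2\}$ and so is not modular in $Z$. By Proposition~\ref{prop:mod}(1), every modular flat of $\A$ that contains $W$ contains $Z$.

Suppose that $\A=E_1\cup E_2$ is a modular join. The flat $N$ is round, since it is spanned by the forms $x_i$ and $x_i-x_j$, whose matroid is that of a complete graph. Likewise $N'$ is round. So each of $N\cup Z$ and $N'\cup Z$ lies in some $E_i$, and they do not lie in the same one. Therefore $X\coloneqq E_1\cap E_2$ contains $K\cup Z$. It is the union of the smaller flats $X\cap(N\cup N')$ and $Z$, so it is not round.

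Suppose that $Y$ is a modular coatom of $\A$. Two forms taken from different sets among $N\setminus K$, $N'\setminus K$, $Z\setminus W$ constitute a flat, so $Y$ contains at least two of these sets. They span $N$, $N'$, and $Z$, respectively. By symmetry we may assume that $N'\subseteq Y$, and then $Z\subseteq Y$. Hence $Y\cap N$ is a modular coatom of $N$ containing $K$. It is spanned by $K$ and one of $x_4$, $x_5$, $x_4\pm x_5$. In these three cases it misses the flat $\{x_3-x_5,x_4+x_5\}$, $\{x_3-x_4,x_4+x_5\}$, or $\{x_1-x_4,x_5\}$, respectively. This is a contradiction.
\end{Example}

By Corollary~\ref{cor:flats}, every arrangement obtained from supersolvable ones by repeated generalized parallel connections is free. Theorem~\ref{thm:IF} covers the case in which all these connections are modular joins. We leave the remaining case open.

\begin{Question}
Is every arrangement obtained from supersolvable arrangements by repeated generalized parallel connections inductively free?
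\end{Question}

\end{document}
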